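\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\bp}{{\bf p}}
\newcommand{\V}{{\bf V}}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A Short Proof of the Existence of an Attracting Periodic Orbit
in a Discontinuous Model of Glacial Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} \ The alternation of glacial advance and retreat can be
modeled by a vector field that jumps across a plane. Walsh, Widiasih, Hahn and
McGehee introduced such a model and showed that it has an attracting periodic orbit
when the edge of the ice sheet moves slowly enough. We give a short, self-contained
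proof of their theorem, for all the rate constants they allow. The proof rests on a
weighted maximum norm in which both climate regimes contract, and in which the
distance between their equilibria is measured by the snow line alone.

\section{Introduction}

Conceptual climate models with a switch between two regimes belong to Filippov's
theory of discontinuous differential equations \cite{fil}. The model considered here
descends from the energy balance equation of Budyko \cite{bud}, to which Widiasih
\cite{esther} added a moving ice line. McGehee and Widiasih \cite{mw} reduced the
resulting system to two ordinary differential equations. Walsh, Widiasih, Hahn and
McGehee \cite{wwhm} then distinguished the snow line from the ice line, and let the
mass balance of the ice sheet select either an advancing or a retreating regime.
Their main result \cite[Theorem 5.6]{wwhm} is that an attracting periodic orbit
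exists whenever the rate constant $\eps$ of the ice line is sufficiently small.

The proof in \cite{wwhm} starts from the global geometry of the system. It
classifies four equilibria, compares the basins of the two sinks by means of phase
portraits, finds the tangency curves and the sliding region in the switching plane,
and cuts that plane with the stable manifold of a saddle. Two propositions, resting
on a covering argument, then show that a return map is a contraction. Nadeau, Walsh
and Widiasih \cite{nww} applied the same technique to a model with two hemispheres,
and Walsh and Widiasih \cite{ww} obtained a limit cycle in a model with diffusive
heat transport. Makarenkov and Widiasih \cite{makwid} gave a different construction,
by bifurcation from a fold-fold singularity. It yields small cycles near the
bifurcation, and so does not contain the theorem of \cite{wwhm}.

We keep from \cite{wwhm} the plan of composing two section maps and applying the
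contraction mapping theorem, but we need none of the global geometry. It is replaced
by one observation: on a suitable rectangle, the temperature nullcline has slope less
than $33$ and the snow line nullclines have slope greater than $33$. In the maximum
norm with this weight both regimes contract. In the same norm, a trajectory going from
one equilibrium toward the other must displace its snow line at once, so it cannot
return early to the switching plane. When it does return, the temperature and snow
line are moving at speed $O(\eps^2)$, while the plane is being approached at speed of
order $\eps$. The ratio of these speeds bounds the Lipschitz constant of the section
map. The argument includes two estimates that are left implicit in the arXiv version
of \cite{wwhm}: a lower bound for the return time, and a bound for the difference
between the return times of two trajectories.

The general tools are familiar. Contraction by diagonal dominance is classical
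\cite{willems}, \cite{as}. Long intervals between switches are used to control
systems with several stable equilibria, as in \cite{makphung}, and strong contraction
is routinely played against algebraic losses in the study of relaxation oscillations,
as in \cite{jw}. No result from these papers or from \cite{wwhm} is assumed below.

We recall the model in Section 2. The theorem is proved in Sections 3.1--3.3.
Section 3.4, which is not needed for the theorem, enlarges the set of initial
conditions known to be attracted. We close with a brief summary.

\section{The temperature--snow line--ice line model}

The variables in \cite{wwhm} are a translate $w$ of the global mean temperature, the
snow line $\eta$, and the ice line $\xi$, the last two measured by the sine of the
latitude. Fix an accumulation rate $a>0$, ablation rates $0<b_-<b<b_+$ (written
$b_0,b,b_1$ in \cite{wwhm}), and rate constants $\tau,\rho>0$. For $\eps>0$, the
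vector fields $\V_+$ (retreat) and $\V_-$ (advance) are given by
\begin{subequations}\label{model}
\begin{align}
\dot w&=-\tau(w-F(\eta)),\label{mA}\\
\dot\eta&=\rho(w-G_\pm(\eta)),\label{mB}\\
\dot\xi&=\eps\big(b_\pm(\eta-\xi)-a(1-\eta)\big).\label{mC}
\end{align}
\end{subequations}
Here, with $L=Q/(B+C)$ and $\al_0=\frac12(\al_1+\al_2)$,
\begin{align*}
F(\eta)&=\frac1B\Big(Q(1-\al_0)-A+CL(\al_2-\al_1)
 \big(\eta-\tfrac12+\tfrac12s_2(\eta^3-\eta)\big)\Big),\\
G_\pm(\eta)&=-\tfrac12Ls_2(1-\al_0)(3\eta^2-1)+T_c^\pm,
\end{align*}
and the constants are those of Table 1.

\begin{center}{\small
\begin{tabular}{|ccccccccc|}\hline
$Q$&$A$&$B$&$C$&$\al_1$&$\al_2$&$s_2$&$T_c^+$&$T_c^-$\\ \hline
$343$&$202$&$1.9$&$3.04$&$0.32$&$0.62$&$-0.482$&$-10$&$-5.5$\\ \hline
\end{tabular}

\medskip
{\bf Table 1} The constants defining $F$ and $G_\pm$, from \cite{wwhm}.}
\end{center}

The regime is selected by the mass balance
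$$h=b(\eta-\xi)-a(1-\eta).$$
Let $S_\pm=\{\pm h>0\}$. The discontinuity boundary $\Sigma=\{h=0\}$ is the graph of
$\xi=\gamma(\eta)=\eta-\frac ab(1-\eta)$, so we may speak of the point of $\Sigma$
{\em over} $\bu=(w,\eta)$. The model is the differential inclusion
\begin{equation}\label{Fil}
\dot{\bf x}=\V_\pm({\bf x})\ \text{ in } S_\pm,\qquad
\dot{\bf x}\in\operatorname{conv}\{\V_-({\bf x}),\V_+({\bf x})\}\ \text{ on }\Sigma,
\end{equation}
where ${\bf x}=(w,\eta,\xi)$. Solutions are absolutely continuous and satisfy
\eqref{Fil} almost everywhere.

A point of $\Sigma$ is a {\em crossing point} if $\nabla h\cdot\V_+$ and
$\nabla h\cdot\V_-$ are nonzero and have the same sign there. Near such a point $h$ is
strictly monotone along every solution, so a solution simply passes from one smooth
flow to the other. It is therefore unique, and both it and its crossing time depend
continuously on the initial point.

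\section{Model analysis}

Equations \eqref{mA}--\eqref{mB} involve neither $\xi$ nor $\eps$. We denote their
planar flows by $\psi_\pm$ and study these first.

\subsection{Equilibria in a contracting rectangle}

With an error below $10^{-3}$ in each coefficient,
$$F(\eta)\approx-27.301+41.360\,\eta-8.032\,\eta^3,\qquad
G_\pm(\eta)\approx26.606\,\eta^2-8.869+T_c^\pm.$$
It follows that for $\eta\in I=[0.7,0.96]$,
\begin{gather}
G_\pm(0.7)<-1.2<F(\eta)<5.5<G_\pm(0.96),\label{values}\\
0<F'(\eta)<30,\qquad G_\pm'(\eta)>37.\label{slopes}
\end{gather}
Indeed, $G_+<G_-$, and on $[0,1]$ the function $F'$ is positive and decreasing while
$G_\pm'$ is increasing. So it is enough to check the following values, each correct
to within $0.01$:
\begin{align*}
G_-(0.7)&\approx-1.33,& F(0.7)&\approx-1.10,& F'(0.7)&\approx29.55,\\
G_+(0.96)&\approx5.65,& F(0.96)&\approx5.30,& G_\pm'(0.7)&\approx37.25.
\end{align*}

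Set
$$K=[-1.2,\,5.5]\times I,\qquad \|(w,\eta)\|=\max\{|w|/33,\ |\eta|\},\qquad
\lambda=\min\{\tau/11,\ 4\rho\}.$$

\begin{proposition}\label{planar}
The rectangle $K$ is forward invariant under $\psi_\pm$, and
$$\|\psi_\pm(\bu,t)-\psi_\pm(\tilde\bu,t)\|\le e^{-\lambda t}\|\bu-\tilde\bu\|
\qquad(\bu,\tilde\bu\in K,\ t\ge0).$$
\end{proposition}

\begin{proof}
By \eqref{values}, both planar fields point strictly inward on each side of $K$. For
two orbits in $K$ put $x=(w-\tilde w)/33$ and $y=\eta-\tilde\eta$. By the mean value
theorem,
$$\dot x=-\tau\big(x-\tfrac1{33}F'y\big),\qquad \dot y=-\rho\,(G_\pm'\,y-33x),$$
with $F'$ and $G_\pm'$ evaluated at points of $I$. By \eqref{slopes},
$x\dot x\le-\lambda x^2$ when $|x|\ge|y|$, and $y\dot y\le-\lambda y^2$ when
$|y|\ge|x|$. Hence $e^{2\lambda t}\max\{x^2,y^2\}$ has nonpositive right derivative,
and does not increase.
\end{proof}

By \eqref{values} and \eqref{slopes}, $F-G_\pm$ decreases through a single zero
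$\eta_\pm\in I$. Thus $\bp_\pm=(F(\eta_\pm),\eta_\pm)$ is an equilibrium of $\psi_\pm$
in the interior of $K$. Since $G_+<G_-$, we have $\ell=\eta_+-\eta_->0$. Let
$$D_\pm=\{\bu\in K:\|\bu-\bp_\pm\|\le\ell/22\}.$$
For $(w,\eta)\in D_\mp$, the bound $0<F'<30$ gives
$|w-F(\eta_\pm)|/33\le(\frac1{22}+\frac{30}{33})\ell=\frac{21}{22}\ell$. The distance
to $\bp_\pm$ is therefore attained by the snow line coordinate:
\begin{equation}\label{key}
\|\bu-\bp_\pm\|=\pm(\eta_\pm-\eta)\ge\tfrac{21}{22}\ell
\qquad\text{for }\bu=(w,\eta)\in D_\mp.
\end{equation}

\subsection{Section maps on the discontinuity boundary}

From now on $c$ and $M$ denote positive constants, possibly different at each
occurrence, that depend on neither $\eps$, $t$ nor the initial point.

\begin{proposition}\label{section}
Let $\eps$ be sufficiently small. The $\V_\pm$-trajectory starting on $\Sigma$ over
any $\bu\in D_\mp$ enters $S_\pm$ transversally. It returns to $\Sigma$, and its first
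return is transversal and lies over a point $r_\pm(\bu)\in\operatorname{Int}(D_\pm)$.
Moreover,
$$\|r_\pm(\bu)-r_\pm(\tilde\bu)\|\le M\eps\,\|\bu-\tilde\bu\|
\qquad(\bu,\tilde\bu\in D_\mp).$$
\end{proposition}

\begin{proof}
Fix the sign. Let $(\bu(t),\xi(t))$, $t\ge0$, be the trajectory of the smooth field
$\V_\pm$, and let $H(t)$ be the value of $\pm h$ along it. Tildes will refer to the
trajectory starting over $\tilde\bu$, and $d=\|\bu-\tilde\bu\|$ is the initial
distance.

Equation \eqref{mC} has the form $\dot z=\eps b_\pm(g-z)$, where $g$ is an affine
function of $\eta(t)$. Any solution of an equation of this form satisfies
$|z(t)|\le\max\{|z(0)|,\sup|g|\}$. Taking $z=\xi$ and then $z=\xi-\tilde\xi$, and
using Proposition \ref{planar}, we find $|\xi|\le M$ and $|\xi-\tilde\xi|\le Md$. Hence
\begin{equation}\label{slow}
|\dot\xi(t)|\le M\eps,\qquad |H(t)-\tilde H(t)|\le Md\qquad(t\ge0).
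\end{equation}
Define $t_\eps$ by $e^{-\lambda t_\eps}=\eps^2$, and note that $\eps t_\eps\to0$ as
$\eps\to0$.

\medskip\noindent
{\em Step 1: there is no return up to time $t_\eps$.}
Proposition \ref{planar} and \eqref{key} give
$$\pm(\eta(t)-\eta(0))\ge\|\bu(0)-\bp_\pm\|-\|\bu(t)-\bp_\pm\|
\ge\tfrac{21}{22}\ell\,(1-e^{-\lambda t}).$$
Since $H(0)=0$, it follows from \eqref{slow} that
$$H(t)=\pm(a+b)(\eta(t)-\eta(0))\mp b\,(\xi(t)-\xi(0))
\ge c(1-e^{-\lambda t})-M\eps t.$$
The right side is concave, vanishes at $0$, and is positive at $t_\eps$ for small
$\eps$. Thus $\dot H(0)>0$, and $H>0$ on $(0,t_\eps]$.

\medskip\noindent
{\em Step 2: there is a transversal return after time $t_\eps$.}
The planar field is Lipschitz on $K$ and vanishes at $\bp_\pm$. So by
Proposition \ref{planar},
\begin{equation}\label{settled}
\|\bu(t)-\bp_\pm\|\le M\eps^2,\qquad\|\dot\bu(t)\|\le M\eps^2\qquad(t\ge t_\eps).
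\end{equation}
Substituting $b(\eta-\xi)=h+a(1-\eta)$ in \eqref{mC} gives
\begin{equation}\label{drift}
\pm b\,\dot\xi=\eps\big(b_\pm H+a\,|b_\pm-b|\,(1-\eta)\big).
\end{equation}
As $1-\eta\ge0.04$ on $K$, the right side is at least $c\eps$ when $H\ge0$. Hence, for
small $\eps$,
\begin{equation}\label{descent}
\dot H=\pm(a+b)\dot\eta\mp b\,\dot\xi\le-c\eps
\qquad\text{whenever } t\ge t_\eps\text{ and }H\ge0.
\end{equation}
So $H$ has a first positive zero $T>t_\eps$, and $\dot H(T)<0$. By \eqref{settled},
$r_\pm(\bu)=\bu(T)$ lies in $\operatorname{Int}(D_\pm)$ for small $\eps$.

\medskip\noindent
{\em Step 3: the Lipschitz bound.}
Label the two trajectories so that $\tilde T\le T$. Integrating \eqref{descent} over
$[\tilde T,T]$ and using \eqref{slow}, we obtain
$$c\eps\,(T-\tilde T)\le H(\tilde T)=H(\tilde T)-\tilde H(\tilde T)\le Md.$$
Therefore, by \eqref{settled} and Proposition \ref{planar},
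\begin{align*}
\|\bu(T)-\tilde\bu(\tilde T)\|
&\le\|\bu(T)-\bu(\tilde T)\|+\|\bu(\tilde T)-\tilde\bu(\tilde T)\|\\
&\le M\eps^2(T-\tilde T)+\eps^2d\le M\eps d.\qedhere
\end{align*}
\end{proof}

\subsection{The attracting periodic orbit}

\begin{theorem}\label{main}
Let $a,\tau,\rho>0$ and $0<b_-<b<b_+$. There is an $\hat\eps>0$ such that, for
$0<\eps\le\hat\eps$, system \eqref{Fil} has an attracting (orbitally asymptotically
stable) periodic orbit $\Gamma_\eps$. Every solution that passes through a crossing
point over $D_+\cup D_-$ converges to $\Gamma_\eps$.
\end{theorem}

\begin{remark}
Theorem 5.6 of \cite{wwhm} is the case $a=1.05$, $(b_-,b,b_+)=(1.5,1.75,5)$, $\tau=1$,
$\rho=0.1$. The extension to arbitrary ablation rates and arbitrary $\tau,\rho$ is
stated there in a remark.
\end{remark}

\begin{proof}
By Proposition \ref{section}, for small $\eps$ the map $r=r_+\circ r_-$ is a
contraction of the compact set $D_+$ into its interior. Let $\bu^*$ be its fixed
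point. The $\V_-$-arc starting over $\bu^*$ and the $\V_+$-arc starting over
$r_-(\bu^*)$ lie on opposite sides of $\Sigma$ and form a closed curve $\Gamma_\eps$.

Every return point in Proposition \ref{section} is a crossing point: there $\V_\pm$
leaves $S_\pm$ transversally and, because the point lies over $D_\pm$, the field
$\V_\mp$ enters $S_\mp$ transversally. Hence $\Gamma_\eps$ is a periodic orbit of
\eqref{Fil}, nearby solutions are unique and depend continuously on their initial
points over bounded time intervals, and $r$ is the Poincar\'e map. A solution through
a crossing point over $D_+\cup D_-$ goes on to cross over $\bu,r(\bu),r^2(\bu),\dots$
for some $\bu\in D_+$. The distances from these points to $\bu^*$ decrease
geometrically. By continuous dependence the solution converges to $\Gamma_\eps$, and
it stays close to $\Gamma_\eps$ if $\bu$ is close to $\bu^*$. Finally, a solution
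starting near $\Gamma_\eps$ follows $\Gamma_\eps$ to a crossing point over such a
$\bu$.
\end{proof}

We have imposed no restriction on $\xi$. By \eqref{drift}, $\xi$ is monotone on each
arc of $\Gamma_\eps$, so it stays in $\gamma(I)$. For the values of $a$ and $b$ in
\cite{wwhm} this interval is $[0.52,0.936]$, and $\Gamma_\eps$ lies in the interior of
the physical state space $\R\times[0,1]^2$. The same holds whenever $a/b<7/3$. For
large $a/b$ the interval $\gamma(I)$ is negative, so the statement for arbitrary rates
has to be read with $\xi\in\R$.

\subsection{More distant initial conditions}

The proof of the theorem is complete. The argument in \cite{wwhm} ends with the further
assertion that, for small $\eps$, the orbit attracts a prescribed compact set of points
where solutions cross into $S_-$, provided the set lies over the basin of $\bp_-$. We
show how to recover this as well. Let $W_\pm$ be the set of points whose forward
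$\psi_\pm$-orbits remain in the strip $0\le\eta\le1$ and converge to $\bp_\pm$. By
\eqref{drift}, a point over this strip where solutions cross into $S_-$ satisfies
$w<G_-(\eta)$.

\begin{proposition}
Let $E\subset W_-\cap\{w<G_-(\eta)\}$ be compact. For all sufficiently small $\eps$,
every solution that leaves $\Sigma$ into $S_-$ from a point over $E$ converges to
$\Gamma_\eps$.
\end{proposition}

\begin{proof}
Consider first, for either sign, a compact subset of $W_\pm$ on which
$\pm\dot\eta>0$ under $\psi_\pm$. Its orbits all lie in $K$ after a fixed time, so
\eqref{settled}, \eqref{descent} and the bound $|\dot\xi|\le M\eps$ still hold. For
small $\eps$, a $\V_\pm$-trajectory starting on $\Sigma$ over this set thus enters
$S_\pm$ and first returns at a finite time $T$. Call this arc {\em monotone} if
$\pm\dot\eta\ge0$ on $[0,T]$. By compactness $\pm\dot\eta\ge c$ on a fixed initial time
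interval, so on a monotone arc $H(t)\ge c\min\{t,1\}-M\eps t$, which forces
$T>t_\eps$. A monotone arc therefore ends at a crossing point over $D_\pm$, and
Theorem \ref{main} applies.

Now suppose that the $\V_-$-arc starting over a point of $E$ is not monotone. At the
first zero of $\dot\eta$ we have $\rho\dot w=\ddot\eta\ge0$. The inequalities
$\dot w,\dot\eta\ge0$ persist under either planar flow while $0\le\eta\le1$, because
$(\dot w,\dot\eta)$ solves a linear system with positive off-diagonal entries
$\tau F'$ and $\rho$ (the usual argument for cooperative systems \cite{smith}). So the
arc ends over the compact set
$$E'=\{(w,\eta):0\le\eta\le\eta_-,\ G_-(\eta)\le w\le F(\eta)\}.$$
On $\Sigma$ over $E'$, the field $\V_-$ has $\dot\eta\ge0$ and $\dot\xi<0$, while
$\V_+$ has $\dot w\ge0$ and $\dot\eta\ge4.5\rho$. For small $\eps$ both fields increase
$h$, and the solution crosses into $S_+$.

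Along a $\psi_+$-orbit from $E'$ both coordinates are nondecreasing, and by
\eqref{values} and $F'>0$ the orbit cannot leave the quadrant $w\le5.5$, $\eta\le0.96$.
It therefore converges to an equilibrium. This must be $\bp_+$, since $F-G_+$ is
concave on $[0,1]$ and positive at the initial value of $\eta$, and so has only one
zero to the right of that value. Thus $E'\subset W_+$, all $\V_+$-arcs starting over
$E'$ are monotone, and the first paragraph applies to $E'$.
\end{proof}

\section{Conclusion}

The periodic orbit of \cite{wwhm} has been obtained from one invariant rectangle and
one estimate for the section maps. The gap between the slopes of the nullclines served
twice, first to make the planar flows contract and then to exclude an early return to
$\Sigma$. The proof also shows that the two switches take place within $O(\eps^2)$ of
the points of $\Sigma$ over $\bp_+$ and $\bp_-$, so the amplitude of the cycle does not
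shrink as $\eps\to0$.

Theorem \ref{main} uses nothing about $F$ and $G_\pm$ beyond their smoothness,
inequalities \eqref{values}--\eqref{slopes}, and $G_+<G_-$. It therefore persists under
small changes of all the constants in Table 1. Simulations in \cite{wwhm} show the
cycle surviving when $\eps$ is comparable to $\rho$. Our estimates do not address that
range, and it would be interesting to have a proof that does.

\end{document}
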